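\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\norm}[1]{\|{#1}\|}
\newcommand{\hs}[1]{\|{#1}\|_{\mathrm{HS}}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{step}{Step}
\title[The merit factor is at most quadratic in the degree]{The merit factor of a multivariable Littlewood polynomial is at most quadratic in its degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\section*{Abstract}
Polynomials with coefficients in $\{-1,1\}$ are now known to have $\norm{f}_4/\norm{f}_2$ arbitrarily close to $1$, and one would like to know how fast this limit can be approached.
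A parity argument bounds the merit factor $\norm{f}_2^4/(\norm{f}_4^4-\norm{f}_2^4)$ by about the number of coefficients, which in several variables can be exponential in the total degree.
We prove that the merit factor is at most an absolute constant times the square of the total degree, whatever the number of variables.
Thus, for fixed $n$, an $n$-dimensional binary array of side $s$ has merit factor $O(s^2)$ rather than $O(s^n)$, and has an aperiodic autocorrelation sidelobe of order at least $s^{(n-2)/2}$.
This is a power saving in every dimension $n\geq 3$.
The results hold for all coefficients of unit modulus, and also for the $L^1$ norm and the Mahler measure.
They follow from an inequality for arbitrary polynomials, which says that a nearly flat polynomial cannot have much weight on both of two opposite faces of its array of coefficients.

\section{Introduction}

\subsection{History and Main Result}

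We call
\begin{equation}\label{eq:box}
f(z_1,\ldots,z_n)=\sum_{j_1=0}^{d_1}\cdots\sum_{j_n=0}^{d_n} f_{j_1,\ldots,j_n}\,z_1^{j_1}\cdots z_n^{j_n}\qquad(d_1,\ldots,d_n\geq 1)
\end{equation}
a {\it unimodular polynomial} if all its coefficients have modulus $1$, and a {\it Littlewood polynomial} if they all lie in $\{-1,1\}$.
It has total degree $\deg f=d_1+\cdots+d_n$ and $N=(d_1+1)\cdots(d_n+1)$ coefficients.
Norms are taken on the unit torus with its invariant probability measure, so that $\norm{f}_2^2=N$.
If $C(u)=\sum_j f_{j+u}\overline{f_j}$ is the aperiodic autocorrelation of the coefficients at shift $u\in\Z^n$, then
\begin{equation}\label{eq:corr}
\norm{f}_4^4-\norm{f}_2^4=\sum_{u\neq 0}|C(u)|^2.
\end{equation}
The {\it merit factor} of $f$ is $\norm{f}_2^4/(\norm{f}_4^4-\norm{f}_2^4)$.
It is large when $|f|$ is nearly constant on the torus, and the problem of how large it can be goes back to Littlewood \cite{Littlewood} and Golay \cite{Golay}.

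Nearly all progress has been on constructions.
In one variable, Jedwab, Katz and Schmidt \cite{JKS} reached asymptotic merit factor $6.342\ldots$ with modified Fekete polynomials.
Schmidt \cite{Schmidt-arrays} studied two variables, Gulliver and Parker \cite{GP} studied many variables of degree one, and Katz \cite{Katz} showed that finite field characters give $n$-variable polynomials that do better than products of the univariate examples of \cite{JKS}.
Recently the merit factor was shown to be unbounded \cite{OpenAI-a}, and indeed more is true.

\begin{theorem}[OpenAI {\cite[Theorem 1.1]{OpenAI-b}}]\label{thm:openai}
For every $\delta>0$ and every sufficiently large $d$, there is a univariate Littlewood polynomial $f$ of degree $d$ with $1-\delta\leq |f|/\norm{f}_2\leq 1+\delta$ on the unit circle.
\end{theorem}

By taking products, one sees that the infimum of $\norm{f}_4/\norm{f}_2$ is $1$ in any fixed number of variables.
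What remains is the rate, and here very little is known to be impossible.
For a Littlewood polynomial exactly $N$ of the integers $C(u)$ are odd, so by \eqref{eq:corr} the merit factor is at most $N^2/(N-1)$.
The theorems on Barker arrays \cite{DJS,JP} and Barker sequences \cite{OpenAI-c} exclude the case where every sidelobe has modulus at most $1$, and Erd\'elyi \cite{Erdelyi} has a lower bound for $\norm{f}_\infty$ in one variable.
But we know of no published bound on the merit factor, in any fixed number of variables, that is of smaller order than $N$.
Our main result replaces $N$, which can be as large as $2^{\deg f}$, with $(\deg f)^2$.

\begin{theorem}\label{thm:main}
Every Littlewood polynomial $f$, in any number of variables, satisfies
\[
\frac{\norm{f}_4^4}{\norm{f}_2^4}\geq 1+\frac{10^{-8}}{(\deg f)^2}.
\]
That is, its merit factor is at most $10^8(\deg f)^2$.
The same holds for every unimodular polynomial.
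\end{theorem}

We have not tried to optimize numerical constants.
There are unimodular polynomials with merit factor of order $\sqrt{\deg f}$ (see \cite{Schmidt-unimodular}), so for that class the largest merit factor lies between two fixed powers of the degree.
We do not determine the true exponent, and we give no new construction of Littlewood polynomials.
In one or two variables our results do not improve the parity bound for Littlewood polynomials; the saving begins with three.

\subsection{Faces of a Polynomial}\label{sec:faces}

Theorem \ref{thm:main} comes from an inequality that has no hypothesis on the coefficients.
Let $f$ be any nonzero complex polynomial, single out one variable $z$, and write
\begin{equation}\label{eq:slices}
f(z,w)=\sum_{k=0}^m a_k(w)z^k\qquad(m\geq 1),
\end{equation}
where $w=(w_1,\ldots,w_\ell)$ lists the other variables, of which there may be none.
We call $a_0$ and $a_m$ the two {\it faces} of $f$.
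We measure the failure of $f$ to be flat by
\begin{equation}\label{eq:eta}
\eta(f)=\int\left(\frac{|f|}{\norm{f}_2}-1\right)^2=2-2\,\frac{\norm{f}_1}{\norm{f}_2}.
\end{equation}

\begin{theorem}\label{thm:faces}
Let $f$ be as in \eqref{eq:slices}, of degree at most $e_i$ in $w_i$ for each $i$, and let $S=(e_1^2+\cdots+e_\ell^2)^{1/2}$.
Then
\[
\frac{\min\big(\norm{a_0}_2^2,\norm{a_m}_2^2\big)}{\norm{f}_2^2}\leq 1200\sqrt{\eta(f)}+4\cdot 10^5\,S\,\eta(f).
\]
\end{theorem}

The right side does not involve $m$, and each of its two terms is needed (Section \ref{sec:sharp}).

The reason for the inequality is topological.
For fixed $w$, a nearly flat polynomial $f(\cdot,w)$ resembles a multiple of a finite Blaschke product.
If that product has degree at least $m/2$, then $a_0(w)$ is small, and if it has degree at most $m/2$, then $a_m(w)$ is small.
So both faces can be heavy only if the degree changes with $w$.
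But the degree is a winding number, and it cannot change without a loss of flatness.

Two classical facts lie behind this picture.
One is that the winding numbers of a polynomial are constant on a torus where it has no zeros; see \cite{FPT}.
The other is that the Hankel operator associated with a finite Blaschke product is a partial isometry whose rank is the degree; see \cite{Peller}.
A polynomial that is flat only in the mean can have many zeros on the torus, so we do not use winding numbers directly.
We use instead a smoothed rank of a Toeplitz matrix formed from $a_0(w),\ldots,a_{m-1}(w)$, and bound its total variation linearly in $\eta(f)$.

\subsection{Subsidiary Results}

For a polynomial of the form \eqref{eq:box}, let
\[
d_{\min}=\min(d_1,\ldots,d_n)\qquad\text{and}\qquad\Delta=d_{\min}\sqrt{d_1^2+\cdots+d_n^2}.
\]
Since $\Delta\leq d_{\min}\deg f\leq(\deg f)^2$, the next theorem contains Theorem \ref{thm:main}.

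\begin{theorem}\label{thm:shape}
Every unimodular polynomial $f$ satisfies
\begin{enumerate}[(i)]
\item\label{it:one} $\norm{f}_1/\norm{f}_2\leq 1-10^{-8}/\Delta$, and
\item\label{it:four} $\norm{f}_\infty^2/\norm{f}_2^2\geq\norm{f}_4^4/\norm{f}_2^4\geq 1+10^{-8}/\Delta$.
\end{enumerate}
\end{theorem}

The Mahler measure of $f$ is at most $\norm{f}_1$, so it also obeys \eqref{it:one}.
By \eqref{it:four}, a single variable of bounded degree makes the merit factor at most linear in $\deg f$.
For an $n$-dimensional array of side $s$, the merit factor is at most $10^8\sqrt{n}\,s^2$.
So in high dimension such an array must have a sidelobe that is not far below the square root of its size.

\begin{corollary}\label{cor:psl}
The coefficients of every unimodular polynomial satisfy
\[
\max_{u\neq 0}|C(u)|\geq 10^{-4}\sqrt{\frac{N}{2^n\Delta}}.
\]
In particular, every binary or unimodular $n$-dimensional array with equal sides and $N$ entries has peak sidelobe level at least $c_nN^{1/2-1/n}$, where $c_n=10^{-4}\,2^{-n/2}n^{-1/4}$.
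\end{corollary}

For fixed $n$, Hoeffding's inequality shows that random signs give peak sidelobe level $O(\sqrt{N\log N})$, so the exponent here is within $1/n$ of the truth.

Finally, for uniform flatness the obstruction depends only on the shortest side.
Call a family of polynomials {\it ultraflat} if $|f|/\norm{f}_2$ tends to $1$ uniformly on the torus.

\begin{theorem}\label{thm:ultra}
\begin{enumerate}[(i)]
\item\label{it:delta} If $f$ is a unimodular polynomial with $1-\delta\leq|f|/\norm{f}_2\leq 1+\delta$ on the torus, then $\delta\geq 1/(2400\,d_{\min})$.
\item\label{it:iff} For fixed $n$, a sequence of degree vectors $(d_1,\ldots,d_n)$ is realized by an ultraflat family of Littlewood polynomials if and only if $d_{\min}\to\infty$.
\end{enumerate}
\end{theorem}

\subsection{Organization of this Paper}

Section \ref{sec:notation} fixes notation.
In Section \ref{sec:toeplitz} we show that the Toeplitz matrix of a nearly flat univariate polynomial is nearly a partial isometry.
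In Section \ref{sec:rank} we define the smoothed rank of this matrix, relate it to the constant coefficient, and bound its variation.
Theorem \ref{thm:faces} is proved in Section \ref{sec:proof}, and the results on unimodular polynomials are deduced from it in Section \ref{sec:unimodular}.
The Appendix has the forms of the Bernstein and Poincar\'e inequalities that we need.

\section{Notation and Conventions}\label{sec:notation}

We write $\T$ for the unit circle, and every integral over $\T$ or a power of $\T$ is with respect to the invariant probability measure.
For a function of $w=(e^{i\theta_1},\ldots,e^{i\theta_\ell})$, we write $\partial_i$ for $\partial/\partial\theta_i$ and $\nabla=(\partial_1,\ldots,\partial_\ell)$.
We never differentiate with respect to the distinguished variable $z$.
The Euclidean length of a vector $x$ is $|x|$, and $y_+=\max(y,0)$ for $y\in\R$.

All matrices are $m\times m$, with rows and columns indexed by $0,\ldots,m-1$.
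We write $X^*$ for the conjugate transpose of $X$, and $\sigma_1(X)\geq\cdots\geq\sigma_m(X)$ for its singular values.
Its Hilbert--Schmidt norm is $\hs{X}=(\tr X^*X)^{1/2}$, and this norm does not increase when $X$ is multiplied on either side by a contraction.
We use Mirsky's inequality \cite{Mirsky},
\begin{equation}\label{eq:mirsky}
\sum_{j=1}^m\big(\sigma_j(X)-\sigma_j(Y)\big)^2\leq\hs{X-Y}^2.
\end{equation}
For $\sigma\geq 0$, we let $\rho(\sigma)=\min(\sigma,|1-\sigma|)$ be the distance from $\sigma$ to $\{0,1\}$.

\section{Toeplitz Matrices of Nearly Flat Polynomials}\label{sec:toeplitz}

Let $P(z)=a_0+a_1z+\cdots+a_mz^m$ with $m\geq 1$, and put $a_k=0$ for $k<0$ and $k>m$.
We associate with $P$ the lower triangular matrix and the number
\[
A(P)=(a_{j-k})_{0\leq j,k<m},\qquad E(P)=\int_\T(|P|-1)^2.
\]
Note that
\begin{equation}\label{eq:deths}
\det A(P)=a_0^m\qquad\text{and}\qquad\hs{A(P)}^2=\sum_{k=0}^m(m-k)|a_k|^2.
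\end{equation}
If $x(z)$ is the column vector with entries $1,z^{-1},\ldots,z^{-(m-1)}$, then
\begin{equation}\label{eq:symbol}
A(P)=\int_\T P(z)\,x(z)x(z)^*\,dz.
\end{equation}

\begin{theorem}\label{thm:isometry}
The singular values $\sigma_1,\ldots,\sigma_m$ of $A(P)$ satisfy
\[
\sum_{j=1}^m\rho(\sigma_j)^2\leq 25\,m\,E(P).
\]
\end{theorem}

\begin{proof}
Write $A=A(P)$ and $\beta=\sqrt{mE(P)}$, and let $B=(a_{m+j-k})_{0\leq j,k<m}$.

\begin{step}
We first approximate $A+\zeta B$ by a unitary matrix for each $\zeta\in\T$.
The $j$th entry of $Ax(z)$ is $z^{-j}\sum_{k=0}^ja_kz^k$, and that of $z^mBx(z)$ is $z^{-j}\sum_{k=j+1}^ma_kz^k$.
Hence
\[
(A+\zeta B)\,x(z)=P(z)\,x(z)\qquad\text{whenever }z^m=\zeta.
\]
The $m$ vectors $x(z)$ with $z^m=\zeta$ are orthogonal.
Let $V(\zeta)$ be the unitary matrix with these eigenvectors and with eigenvalues $P(z)/|P(z)|$, read as $1$ when $P(z)=0$.
Then
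\[
\int_\T\hs{V(\zeta)-A-\zeta B}^2\,d\zeta=\int_\T\ \sum_{z^m=\zeta}(|P(z)|-1)^2\,d\zeta=\beta^2.
\]
Let $V_k=\int_\T\zeta^{-k}V(\zeta)\,d\zeta$, which is a contraction, and let $Z(\zeta)=V(\zeta)-V_0-\zeta V_1$.
By Parseval's identity,
\[
\hs{V_0-A}^2+\hs{V_1-B}^2+\int_\T\hs{Z(\zeta)}^2\,d\zeta=\beta^2.
\]
Since $V_{-1}$ is a Fourier coefficient of $Z$, each of $\hs{V_0-A}$, $\hs{V_{-1}}$ and $\int_\T\hs{Z}$ is at most $\beta$.
\end{step}

\begin{step}
Next we show that $V_0$ is nearly a partial isometry.
Multiplying the identity $I=V^*(V_0+\zeta V_1+Z)$ by $\zeta^{-1}$ and integrating gives
\[
0=V_{-1}^*V_0+V_0^*V_1+\int_\T\zeta^{-1}V^*Z\,d\zeta,
\]
and so $\hs{V_0^*V_1}\leq 2\beta$.
Integrating the identity $I=(V_0+\zeta V_1+Z)V^*$ gives
\[
I=V_0V_0^*+V_1V_1^*+Y,\qquad\text{where }Y=\int_\T ZV^*\,d\zeta\ \text{ has }\ \hs{Y}\leq\beta.
\]
We multiply this on the left by $V_0^*$ and obtain
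\[
\hs{V_0^*-V_0^*V_0V_0^*}\leq\hs{V_0^*V_1V_1^*}+\hs{V_0^*Y}\leq 3\beta.
\]
\end{step}

\begin{step}
If $\tau_1,\ldots,\tau_m\in[0,1]$ are the singular values of $V_0$, then those of $V_0^*-V_0^*V_0V_0^*$ are the numbers $\tau_j(1-\tau_j^2)$.
On $[0,1]$ we have $\tau(1-\tau^2)\geq\frac34\rho(\tau)$, so $(\sum_j\rho(\tau_j)^2)^{1/2}\leq 4\beta$.
The function $\rho$ is $1$-Lipschitz, so \eqref{eq:mirsky} gives
\[
\Big(\sum_j\rho(\sigma_j)^2\Big)^{1/2}\leq 4\beta+\hs{A-V_0}\leq 5\beta.\qedhere
\]
\end{step}
\end{proof}

\section{Two Propositions on the Smoothed Rank}\label{sec:rank}

Fix a continuously differentiable function $\varphi\colon[0,\infty)\to[0,1]$ that is $0$ on $[0,1/4]$, is $1$ on $[1/2,\infty)$, and has $0\leq\varphi'\leq 5$.
The {\it smoothed rank} of $P$ is
\[
r(P)=\sum_{j=1}^m\varphi\big(\sigma_j(A(P))\big).
\]
We also let $\nu(P)$ be the number of singular values of $A(P)$ in $[1/4,1/2]$.

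\begin{lemma}\label{lem:count}
We have
\begin{enumerate}[(i)]
\item\label{it:nu} $\nu(P)\leq 400\,m\,E(P)$, and
\item\label{it:r} $r(P)\leq\hs{A(P)}^2+20\,m\sqrt{E(P)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\rho(\sigma)^2\geq 1/16$ on $[1/4,1/2]$, part \eqref{it:nu} follows from Theorem \ref{thm:isometry}.
For \eqref{it:r}, we note that $\varphi(\sigma)-\sigma^2\leq 4\rho(\sigma)$ for all $\sigma\geq 0$.
Indeed, the left side is nonpositive outside $[1/4,1]$, is at most $1\leq 4\sigma$ on $[1/4,1/2]$, and is $1-\sigma^2\leq 2(1-\sigma)$ on $[1/2,1]$.
Theorem \ref{thm:isometry} and the Cauchy--Schwarz inequality give $\sum_j\rho(\sigma_j)\leq 5m\sqrt{E(P)}$, and the result follows.
\end{proof}

Our first proposition says that a nearly flat polynomial has a small constant coefficient unless its smoothed rank is well above $m/2$.

\begin{proposition}\label{prop:det}
With $E=E(P)$ and $t=(r(P)-m/2)_+$, we have
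\[
|a_0|^2\leq 29\sqrt{E}+4E+\frac{58\,t}{m}.
\]
\end{proposition}

\begin{proof}
We have $\norm{P}_2\leq 1+\sqrt{E}$.
If $E\geq 1$, then $|a_0|^2\leq\norm{P}_2^2\leq 4E$ and we are done.
So suppose that $E<1$, in which case \eqref{eq:deths} gives $\hs{A(P)}^2\leq 4m$.

Call a singular value of $A(P)$ {\it small} if it is less than $1/2$, and let $q$ be the number of small ones.
Each of the others contributes $1$ to $r(P)$, so
\begin{equation}\label{eq:q}
q\geq m-r(P)\geq m/2-t.
\end{equation}
A small singular value $\sigma$ has $\rho(\sigma)=\sigma$, so by Theorem \ref{thm:isometry} the squares of the small ones sum to at most $25mE$.
Take any $\epsilon$ with $E<\epsilon<1$.
By \eqref{eq:deths} and the inequality of arithmetic and geometric means,
\[
|a_0|^2=\epsilon^{q/m}\Bigg(\prod_{\sigma_j<1/2}\frac{\sigma_j^2}{\epsilon}\prod_{\sigma_j\geq 1/2}\sigma_j^2\Bigg)^{1/m}
\leq\epsilon^{q/m}\cdot\frac{25m+4m}{m}=29\,\epsilon^{q/m}.
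\]
If $q\geq m/2$, then $\epsilon^{q/m}\leq\sqrt{\epsilon}$.
Otherwise \eqref{eq:q} and the convexity of $y\mapsto\epsilon^y$ on $[0,1/2]$ give
\[
\epsilon^{q/m}\leq\frac{2q}{m}\sqrt{\epsilon}+\Big(1-\frac{2q}{m}\Big)\leq\sqrt{\epsilon}+\frac{2t}{m}.
\]
In both cases $|a_0|^2\leq 29\sqrt{\epsilon}+58t/m$, and we let $\epsilon$ decrease to $E$.
\end{proof}

Now let $f$ and $S$ be as in Theorem \ref{thm:faces}, with $\norm{f}_2=1$.
For $w\in\T^\ell$, we write $A(w)$, $E(w)$, $r(w)$ and $\nu(w)$ for the objects associated with $P=f(\cdot,w)$.
Thus
\begin{equation}\label{eq:avgE}
\int_{\T^\ell}E(w)\,dw=\eta(f).
\end{equation}
Our second proposition bounds the total variation of $r(w)$.
It is important that the bound is linear in $\eta(f)$.

\begin{proposition}\label{prop:variation}
The function $r$ is continuously differentiable on $\T^\ell$, its gradient vanishes wherever $\nu(w)=0$, and
\[
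\int_{\T^\ell}|\nabla r|\leq 4002\,m\,S\,\eta(f).
\]
\end{proposition}

\begin{proof}
We have $r=\tr\psi(H)$, where $H=A^*A$ and $\psi(y)=\varphi(\sqrt{y})$.
The function $\psi$ is continuously differentiable on $[0,\infty)$, because $\varphi$ vanishes near $0$.
The formula $\partial_i\tr\psi(H)=\tr(\psi'(H)\,\partial_iH)$ is clear when $\psi$ is a polynomial.
It extends to our $\psi$ by uniform approximation of $\psi$ and $\psi'$ on an interval containing all the eigenvalues of all the $H(w)$.
So $r$ is continuously differentiable.

Fix $w$, and choose orthonormal bases $u_1,\ldots,u_m$ and $v_1,\ldots,v_m$ of $\C^m$ with $A(w)v_j=\sigma_ju_j$.
At this $w$ we have $v_j^*(\partial_iH)v_j=2\sigma_j\re u_j^*(\partial_iA)v_j$, and so
\[
\partial_ir=\sum_{j=1}^m\varphi'(\sigma_j)\re u_j^*(\partial_iA)v_j.
\]
At most $\nu(w)$ of the numbers $\varphi'(\sigma_j)$ are nonzero, which proves the second assertion.
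By \eqref{eq:symbol}, we can write
\[
\nabla r(w)=\re\int_\T K(z)\,\nabla f(z,w)\,dz,\qquad
K(z)=\sum_{j=1}^m\varphi'(\sigma_j)\,\big(u_j^*x(z)\big)\big(x(z)^*v_j\big).
\]

We bound $K$ in two ways, each time with the Cauchy--Schwarz inequality.
Since $\sum_j|u_j^*x(z)|^2=\sum_j|x(z)^*v_j|^2=|x(z)|^2=m$, we have
\[
|K(z)|\leq 5m.
\]
Since $\int_\T|u^*x(z)|^2\,dz=1$ for every unit vector $u$, Lemma \ref{lem:count}\eqref{it:nu} gives
\[
\int_\T|K|\leq 5\,\nu(w)\leq 2000\,m\,E(w).
\]
Now $|\nabla f|\leq 2S+(|\nabla f|-2S)_+$, and so
\[
|\nabla r(w)|\leq 4000\,m\,S\,E(w)+5m\int_\T\big(|\nabla f(z,w)|-2S\big)_+\,dz.
\]
We integrate over $w$.
By \eqref{eq:avgE} the first term contributes $4000\,mS\,\eta(f)$, and by Lemma \ref{lem:bernstein} in the Appendix the second contributes at most $\frac54\,mS\,\eta(f)$.
\end{proof}

\section{The Inequality for Faces}\label{sec:proof}

\subsection{Proof of Theorem \ref{thm:faces}}\label{sec:mainproof}

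We may assume that $\norm{f}_2=1$, and we write $\eta=\eta(f)$.
The two sums $\sum_k(m-k)\norm{a_k}_2^2$ and $\sum_kk\norm{a_k}_2^2$ add to $m$.
Replacing $f$ with $z^mf(1/z,w)$ exchanges these sums and exchanges the two faces, but changes neither $\eta$ nor $S$.
So by \eqref{eq:deths} we may assume that
\[
\int_{\T^\ell}\hs{A(w)}^2\,dw\leq\frac{m}{2},
\]
and we shall bound $\norm{a_0}_2^2$.

Let $\bar r$ be the mean of $r$ on $\T^\ell$.
Equation \eqref{eq:avgE} gives $\int\sqrt{E(w)}\,dw\leq\sqrt{\eta}$, so Lemma \ref{lem:count}\eqref{it:r} shows that $\bar r\leq m/2+20m\sqrt{\eta}$.
Therefore
\[
\int_{\T^\ell}\Big(r-\frac{m}{2}\Big)_+\leq 20m\sqrt{\eta}+\int_{\T^\ell}(r-\bar r)_+=20m\sqrt{\eta}+\frac12\int_{\T^\ell}|r-\bar r|.
\]
We apply Proposition \ref{prop:det} to $f(\cdot,w)$ and integrate over $w$.
Since $\eta\leq 2$, we have $4\eta\leq 6\sqrt{\eta}$, and as $29+6+58\cdot 20\leq 1200$, the result is
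\begin{equation}\label{eq:key}
\norm{a_0}_2^2\leq 1200\sqrt{\eta}+\frac{29}{m}\int_{\T^\ell}|r-\bar r|.
\end{equation}
If there are no variables $w_i$, the last term vanishes.
Otherwise Lemma \ref{lem:poincare} in the Appendix and Proposition \ref{prop:variation} show that it is at most
\[
\frac{29}{m}\cdot\pi\cdot 4002\,m\,S\,\eta\leq 4\cdot 10^5\,S\,\eta.
\]
This proves the theorem.

\subsection{Both Terms are Needed}\label{sec:sharp}

For $\tau>0$, the univariate polynomial $f=\tau+z-\tau z^2$ has $S=0$, and each face carries a fraction $\alpha=\tau^2/(1+2\tau^2)$ of $\norm{f}_2^2$.
At $z=e^{i\theta}$ we have $|f|^2/\norm{f}_2^2=1-2\alpha\cos 2\theta$, and so $\eta(f)\leq 2\alpha^2$.
Letting $\tau\to 0$ shows that the first term in Theorem \ref{thm:faces} has the right order.

For the second term, let $\chi$ be the indicator function of a semicircle, and let $p(w)$ be the partial sum of order $k$ of its Fourier series, so that $\norm{p-\chi}_2^2=O(1/k)$.
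Put $f=w^k\big(p(w)+(1-p(w))z\big)$, for which we may take $S=2k$.
Since $|\chi+(1-\chi)z|=1$, we have $\eta(f)=O(1/S)$, while each face carries a fraction of $\norm{f}_2^2$ that tends to $1/2$.
So the factor $S$ cannot be replaced with anything of smaller order.

\section{Consequences for Unimodular Polynomials}\label{sec:unimodular}

Let $f$ be a unimodular polynomial.
We take $z$ to be a variable of least degree $m=d_{\min}$, and $e_1,\ldots,e_\ell$ to be the other degrees.
Each face has $N/(m+1)$ coefficients, so
\begin{equation}\label{eq:weight}
\frac{\norm{a_0}_2^2}{\norm{f}_2^2}=\frac{\norm{a_m}_2^2}{\norm{f}_2^2}=\frac{1}{m+1}\geq\frac{1}{2m}.
\end{equation}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:shape}}

By \eqref{eq:weight}, one of the two terms on the right side of Theorem \ref{thm:faces} is at least $1/(4m)$.
So either $4800^2\,m^2\,\eta(f)\geq 1$ or $1.6\cdot 10^6\,mS\,\eta(f)\geq 1$.
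Both $m^2$ and $mS$ are at most $\Delta$, so in either case
\[
\eta(f)\geq\frac{4\cdot 10^{-8}}{\Delta}.
\]
Theorem \ref{thm:shape}\eqref{it:one} now follows from \eqref{eq:eta}.
With $g=f/\norm{f}_2$, we have
\[
\norm{g}_\infty^2-1\geq\norm{g}_4^4-1=\int(|g|^2-1)^2\geq\int(|g|-1)^2=\eta(f).
\]
This gives Theorem \ref{thm:shape}\eqref{it:four}, and hence Theorem \ref{thm:main}.

\subsection{Proof of Corollary \ref{cor:psl}}

By \eqref{eq:corr} and Theorem \ref{thm:shape}\eqref{it:four}, we have $\sum_{u\neq 0}|C(u)|^2\geq 10^{-8}N^2/\Delta$.
The sum has fewer than $\prod_i(2d_i+1)\leq 2^nN$ nonzero terms, which gives the first assertion.
If all the sides equal $s=N^{1/n}$, then $\Delta\leq\sqrt{n}\,s^2$, which gives the second.

\subsection{Proof of Theorem \ref{thm:ultra}}

For \eqref{it:delta}, suppose that $\delta<1/(2400m)$, and apply the argument of Section \ref{sec:mainproof} to $f/\norm{f}_2$.
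We have $E(w)\leq\delta^2$ for every $w$, so Lemma \ref{lem:count}\eqref{it:nu} gives $\nu(w)\leq 400m\delta^2<1$.
Thus $\nu$ vanishes identically, and $r$ is constant by Proposition \ref{prop:variation}.
Then \eqref{eq:key} and \eqref{eq:weight} give $1/(2m)\leq 1200\,\delta$, a contradiction.

In \eqref{it:iff}, necessity follows from \eqref{it:delta}.
If $d_{\min}\to\infty$, then Theorem \ref{thm:openai} provides ultraflat families of univariate Littlewood polynomials $f_i$ of degrees $d_i$.
Since $n$ is fixed, the products $f_1(z_1)\cdots f_n(z_n)$ form an ultraflat family.

\appendix
\section{Proofs of Auxiliary Results}

The first lemma is a form of Bernstein's inequality, used in Proposition \ref{prop:variation}.
It rests on the interpolation formula of M.~Riesz \cite[Chapter X, \S3]{Zygmund}: for each $e\geq 1$ there are real numbers $c_1,\ldots,c_{2e}$ and $t_1,\ldots,t_{2e}$ with $\sum_k|c_k|=1$ such that every trigonometric polynomial $T$ of degree at most $e$ satisfies
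\[
T'(\theta)=e\sum_{k=1}^{2e}c_k\,T(\theta+t_k).
\]

\begin{lemma}\label{lem:bernstein}
If $f$ and $S$ are as in Theorem \ref{thm:faces} and $\norm{f}_2=1$, then
\[
\int_{\T^{\ell+1}}\big(|\nabla f|-2S\big)_+\leq\frac{S\,\eta(f)}{4}.
\]
\end{lemma}

\begin{proof}
We may discard the variables with $e_i=0$, and assume that $S>0$.
Let $h=(|f|-1)_+$, so that $|f|\leq 1+h$ and $\norm{h}_2^2\leq\eta(f)$.
Riesz's formula in the variable $\theta_i$ gives $|\partial_if|\leq e_i(1+h_i)$, where $h_i$ is a convex combination of translates of $h$.
In particular $\norm{h_i}_2\leq\norm{h}_2$.
By the triangle inequality in $\R^\ell$, we have $|\nabla f|\leq S+Q$, where $Q=(\sum_ie_i^2h_i^2)^{1/2}$.
Hence
\[
\big(|\nabla f|-2S\big)_+\leq(Q-S)_+\leq\frac{Q^2}{4S},
\]
and $\int Q^2\leq S^2\eta(f)$.
\end{proof}

The second lemma is a Poincar\'e inequality whose constant does not depend on the dimension.
It is the Gaussian inequality of Maurey and Pisier \cite[Chapter 2]{Pisier} transferred to the torus, and we recall their argument.

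\begin{lemma}\label{lem:poincare}
If $r\colon\T^\ell\to\R$ is continuously differentiable and has mean $\bar r$, then $\int|r-\bar r|\leq\pi\int|\nabla r|$.
\end{lemma}

\begin{proof}
Let $\Phi$ be the standard normal distribution function.
For $y\in\R^\ell$, let $G(y)$ be the value of $r$ at the point with angles $\theta_i=2\pi\Phi(y_i)$.
This substitution carries the standard Gaussian measure to the invariant measure on $\T^\ell$, and $0\leq 2\pi\Phi'\leq\sqrt{2\pi}$.

Let $X$ and $Y$ be independent standard Gaussian vectors, and put $X_t=X\cos t+Y\sin t$.
For each $t$, the vectors $X_t$ and $dX_t/dt$ are again independent and standard Gaussian.
So
\begin{align*}
\int|r-\bar r|\leq\E\,|G(X)-G(Y)|
&\leq\int_0^{\pi/2}\E\,\Big|\nabla G(X_t)\cdot\frac{dX_t}{dt}\Big|\,dt\\
&=\frac{\pi}{2}\sqrt{\frac{2}{\pi}}\ \E\,|\nabla G(X)|\leq\pi\int|\nabla r|.\qedhere
\end{align*}
\end{proof}

\end{document}
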